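\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\T{\mathbb T}
\def\D{\mathcal D}\def\cL{\mathcal L}\def\cP{\mathcal P}\def\cT{\mathcal T}
\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cU{\mathcal U}\def\cW{\mathcal W}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\sR{\mathsf R}\def\sr{\mathsf r}
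\def\db{\bar\partial}

\begin{document}

\title{Vortex states and half-integer charges\\ in super honeycomb structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vortex in the Kekul\'e distortion of a honeycomb structure is predicted to bind mid-gap states and to carry half of an electron. The usual derivations rely on the chiral symmetry of tight-binding and Dirac models, which a Schr\"odinger operator does not have. We prove both predictions for continuum Schr\"odinger operators. We perturb the double Dirac cone of a super honeycomb potential by a folding symmetry breaking term of size $\delta$ whose phase winds $n$ times at infinity. For every core profile and all small $\delta$, there are exactly $|n|$ bound states at the centre of the gap, and we compute their energies to order $\delta^2$. When these states are empty, the Fermi sea has charge exactly $-|n|/2$, with no correction in $\delta$. The quantization follows from a non-perturbative theorem. For any gapped loop of periodic potentials with threefold rotation and inversion symmetries, the charge of a vortex modulo one is determined by the parities of the Bloch modes, whatever the potential in the core.
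\end{abstract}

\section{Introduction and notations}

\subsection{Introduction}

A topological defect in an insulator can carry a fraction of an electron. In one dimension, a domain wall binds a mid-gap state and the charge $1/2$ \cite{JRe,SSH}. Hou, Chamon and Mudry predicted the same effect in two dimensions, with time reversal symmetry intact \cite{HCM}. Their defect is a vortex in the Kekul\'e distortion of graphene. It should bind the zero modes of the Jackiw--Rossi Dirac operator \cite{JRo,Wei}, and a vortex of degree one should carry the charge $\pm1/2$. The bound states have since been observed in photonic structures and used as optical cavities \cite{Men,Gao}. In this paper, we prove both predictions for continuum Schr\"odinger operators.

The main obstacle is the absence of chiral symmetry. In the model of \cite{HCM}, the spectrum is symmetric about the Dirac energy. This pins the bound states and gives the charge by a counting argument. A staggered potential breaks the symmetry and makes the charge irrational \cite{Cha}. Lee, Furusaki and Yang related the half charge to parities of Bloch modes by physical arguments \cite{LFY}. They concluded that, without chiral symmetry, inversion protects a charge counted by Wannier centres, while the electric charge need not be quantized. A Schr\"odinger operator is bounded below and has no chiral symmetry. Nor does a low-energy approximation determine its charge: a change of order $\delta^2$ in the density, over a core of area $\delta^{-2}$, contributes at order one, and all occupied bands take part in it.

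The rigorous theory of defects near Dirac points in two dimensions has concentrated on line defects. Fefferman and Weinstein constructed Dirac points \cite{FW} and, with Lee-Thorp, edge states \cite{FLW}. Drouot and Weinstein obtained resolvent expansions for rational edges \cite{DW}, and Amenoagbadji and Weinstein studied irrational ones \cite{AW}. Ammari and Qiu studied interface modes that bifurcate from double Dirac cones \cite{AQ}. For vortices, Bal, Cazeaux, Massatt and Quinn recently derived the Jackiw--Rossi operator from a tight-binding model and left the comparison of spectra open \cite{BCMQ}. We know of no proof of either prediction for a continuum operator.

Our starting point is the work of Cao and Zhu on super honeycomb structures \cite{CZ1,CZ2}. They fold two Dirac cones onto the $\Gamma$ point and open a gap with a perturbation $\delta W$ that breaks only the folding symmetry. We take two ideas from \cite{CZ2}. Degenerate zero modes of the effective Dirac operator are resolved by the solvability condition at order $\delta^2$. The two phases $\pm\delta W$ are distinguished by an exchange of an even and an odd pair of bulk modes. We join these two phases by a circle of gapped phases and consider
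\[
H^\delta_m=-\Delta+V(x)+\delta\bigl(m(\delta x)w(x)+\overline{m(\delta x)w(x)}\bigr),\qquad W=w+\bar w,
\]
where the complex function $m$ winds $n$ times at infinity. There are three main conclusions.
\begin{itemize}
\item For small $\delta$, the operator has exactly $|n|$ eigenvalues at the centre of the gap. They equal $E_D+\kappa\mu_j\delta^2+O(\delta^3)$, where $\kappa$ depends only on the bulk and the $\mu_j$ come from the Dirac operator (Theorem \ref{thm:states}).
\item For any gapped loop of potentials with threefold rotation and inversion symmetries, the charge of a vortex lies in $\frac12\Z$, and parities give its class modulo one. The loop need not be small and the core is arbitrary (Theorem \ref{thm:parity}).
\item For small $\delta$, the charge of $H^\delta_m$ equals the number of occupied mid-gap states minus $|n|/2$, exactly (Theorem \ref{thm:charge}).
\end{itemize}
Throughout, the electrons are spinless and do not interact, and the charge is the excess particle number measured with radial cutoffs.

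The proof of quantization uses a gradient expansion of the density, in the spirit of Goldstone and Wilczek \cite{GW}. We then place a vortex next to its inverted image, so that the total charge is an integer. This step resembles the filling anomaly arguments of \cite{BLH}. The resulting parity formula is the criterion for axion insulators \cite{HPB,TZMV}, which was applied to vortices in \cite{LFY}. Our contribution here is to prove that, given the rotation symmetry, this formula governs the charge computed from the actual density.

Section \ref{sec:ops} defines the operators, and Section \ref{sec:near} approximates them near the double Dirac cone. Section \ref{sec:multi} carries out the multiscale expansion, which Section \ref{sec:rig} justifies. Section \ref{sec:charge} treats the charge and Section \ref{sec:ex} gives an example. Two local estimates are proved in the appendix.

\subsection{Notations}
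\begin{itemize}
\item $R$ is the counterclockwise rotation by $2\pi/3$, $\tau=e^{2\pi i/3}$ and $\T=\R/2\pi\Z$. The polar angle in $\R^2$ is $\varphi$. We write $\partial=\frac12(\partial_1-i\partial_2)$, $\db=\frac12(\partial_1+i\partial_2)$, $D=-i\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.
\item $\Lambda'$ is a triangular lattice and $\Lambda=(I-R)\Lambda'$ is its sublattice of index three. $\Omega$ is a cell of $\Lambda$, and $\Lambda^*$ is the dual lattice of $\Lambda$. We fix $v\in\Lambda'\setminus\Lambda$.
\item $\cR f(x)=f(R^{-1}x)$, $\cV f(x)=f(x+v)$, $\cP f(x)=f(-x)$ and $\cT f=\bar f$.
\item For $\Lambda$-periodic functions, $\langle f,g\rangle_\Omega=|\Omega|^{-1}\int_\Omega\bar fg$. On these functions $\cV$ and $\cR$ commute, and $L_{a,b}$ is the subspace where $\cV=a$ and $\cR=b$. Note that $\partial$ maps smooth functions in $L_{a,b}$ to $L_{a,\tau b}$, and $\db$ maps them to $L_{a,\bar\tau b}$.
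\item $H[U]=-\Delta+U$ on $L^2(\R^2)$, for bounded real $U$. The Pauli matrices are $\sigma_j$, and $\sigma\cdot k=k_1\sigma_1+k_2\sigma_2$.
\end{itemize}

\section{Bulk and vortex operators}\label{sec:ops}

This section recalls the setting of \cite{CZ1,CZ2}, extends the perturbation to a complex amplitude, and introduces the vortex.

\subsection{Super honeycomb potentials and Kekul\'e perturbations}

\begin{definition}[\textbf{Bulk potentials}]
A super honeycomb potential is a smooth, real, even, $\cR$-invariant and $\Lambda'$-periodic function $V$, regarded as $\Lambda$-periodic. A folding symmetry breaking potential is a smooth, real, even function $W\in L_{\tau,1}\oplus L_{\bar\tau,1}$.
\end{definition}

Let $w$ be the component of $W$ in $L_{\bar\tau,1}$. Then $W=w+\bar w$ and $w(-x)=\overline{w(x)}$. For $m\in\C$, the Kekul\'e perturbation $W_m=mw+\overline{mw}$ satisfies
\begin{equation}\label{eq:Wsym}
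W_m(Rx)=W_m(x),\qquad W_m(-x)=W_{\bar m}(x).
\end{equation}

\subsection{Bulk operators}

Let $H_V(k)=(D+k)^2+V$ act on $\Lambda$-periodic functions. We make three assumptions, and Section \ref{sec:ex} gives potentials that satisfy them.
\begin{itemize}
\item[(H1)] $\Ker(H_V(0)-E_D)$ has an orthonormal basis
\[
\phi_1\in L_{\tau,\tau},\quad \phi_2=\cP\cT\phi_1\in L_{\tau,\bar\tau},\quad \phi_3=\cP\phi_1\in L_{\bar\tau,\tau},\quad \phi_4=\cT\phi_1\in L_{\bar\tau,\bar\tau}.
\]
\item[(H2)] $v_F=\langle\phi_1,-2i\db\phi_2\rangle_\Omega$ and $c_\sharp=\langle\phi_1,w\phi_3\rangle_\Omega$ are nonzero.
\item[(H3)] $E_D\notin\sigma(H_V(k))$ for $k\notin\Lambda^*$.
\end{itemize}
The first two assumptions are those of \cite{CZ2}. The third says that the unperturbed structure is a semimetal. We choose the phase of $\phi_1$ so that $v_F>0$. The substitution $x\to-x$ shows that $c_\sharp$ is real. Since $W_m$ is unchanged when both $w$ and $m$ change sign, we may assume $c_\sharp>0$. Put $\omega=c_\sharp/v_F$, and let $\Phi\alpha=\sum_j\alpha_j\phi_j$ for $\alpha\in\C^4$.

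\begin{lemma}[\textbf{First-order bifurcation matrices}]\label{lem:first}
In $2\times2$ blocks,
\[
\Phi^*(2k\cdot D)\Phi=B(k):=v_F\begin{pmatrix}\sigma\cdot k&0\\0&-\sigma\cdot k\end{pmatrix},\qquad
\Phi^*W_m\Phi=\cM_m:=c_\sharp\begin{pmatrix}0&mI\\ \bar mI&0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
We have $k\cdot\nabla=(k_1+ik_2)\partial+(k_1-ik_2)\db$, and distinct spaces $L_{a,b}$ are orthogonal. So only the entries $(1,2)$, $(3,4)$ of the first matrix and their transposes can be nonzero. The entry $(1,2)$ is $v_F(k_1-ik_2)$. The entry $(3,4)$ is its negative, because $\cP$ anticommutes with $\nabla$. In the same way, the only nonzero entries of $\Phi^*w\Phi$ are $(1,3)$ and $(2,4)$. Both equal the cell average of $\overline{\phi_1(x)}w(x)\phi_1(-x)$.
\end{proof}

\subsection{Vortex modulated operator}

For a bounded function $m:\R^2\to\C$, set
\[
H^\delta_m=H\bigl[V(x)+\delta W_{m(\delta x)}(x)\bigr],\qquad A_m=\delta^{-1}(H^\delta_m-E_D),\qquad \D_m=B(D)+\cM_{m(X)} .
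\]
The Dirac operator $\D_m$ acts on $L^2(\R^2;\C^4)$ in the slow variable $X=\delta x$. It anticommutes with $S=\diag(1,-1,-1,1)$.

\begin{definition}[\textbf{Vortex profiles}]
A vortex profile of degree $n$ is a function $m\in C^\infty(\R^2;\C)$ for which there is a smooth map $\vartheta:\T\to\T$ of degree $n$ such that $m(X)-e^{i\vartheta(\varphi)}$ and all its derivatives decay faster than any power of $|X|$.
\end{definition}

The core is arbitrary and may contain several vortices of both signs. The profile $\tilde m(X)=\overline{m(-X)}$ has degree $-n$. By \eqref{eq:Wsym}, $\cP$ intertwines $H^\delta_m$ and $H^\delta_{\tilde m}$. The map $\alpha\mapsto(\alpha_3,\alpha_4,\alpha_1,\alpha_2)(-X)$ intertwines $\D_m$ and $\D_{\tilde m}$. Hence the proofs in Sections \ref{sec:multi} and \ref{sec:rig} only need to treat $n\ge0$.

\section{Near-energy approximation}\label{sec:near}

We compare $A_m$ with $\D_m$ in the norm resolvent sense, as is done for edges in \cite{DW}. In Section \ref{sec:charge} it will be essential that the error depends only on the Lipschitz norm of $m$.

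\begin{proposition}[\textbf{Uniform Dirac approximation}]\label{prop:res}
For small $\delta>0$ there is a unitary operator $\cU:L^2(\R^2;\C^4)\to L^2(\R^2)$, independent of $m$, with the following property. If $g\in C_c^\infty(\R)$ and $\|m\|_\infty+\|\nabla m\|_\infty\le M$, then
\begin{equation}\label{eq:fc}
\|g(A_m)-\cU g(\D_m)\cU^*\|\le C_{g,M}\,\delta .
\end{equation}
\end{proposition}

\begin{proof}
Fix a small $k_0>0$ such that every nonzero $q\in\Lambda^*$ has $|q|>4k_0$. Let $\Pi$ be the Fourier projection onto $|\xi|\le k_0/\delta$, and let $J\alpha(x)=\delta\sum_j\phi_j(x)(\Pi\alpha_j)(\delta x)$. The Floquet--Bloch transform shows that $J^*J=\Pi$. Write $\sR$, $\sR_0$, $\sr$, $\sr_0$ for the resolvents at $i$ of $A_m$, $A_0$, $\D_m$, $\D_0$.

\emph{Step 1: $\sR_0=J\sr_0J^*+O(\delta)$.} For $k$ in the Brillouin zone with $|k|>k_0$, the operator $(H_V(k)-E_D-i\delta)^{-1}$ is uniformly bounded by (H3). For $|k|\le k_0$, decompose $H_V(k)-E_D-i\delta$ with respect to the range of $\Phi$ and its orthogonal complement. The block on the complement has a uniformly bounded inverse, and the off-diagonal blocks are $O(|k|)$. By Lemma \ref{lem:first}, the Schur complement is $B(k)-i\delta+O(|k|^2)$. Since $\|(B(k)-i\delta)^{-1}\|=(v_F^2|k|^2+\delta^2)^{-1/2}$, block inversion gives
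\[
(H_V(k)-E_D-i\delta)^{-1}=\Phi(B(k)-i\delta)^{-1}\Phi^*+O(1).
\]
Multiplying by $\delta$ proves the claim.

\emph{Step 2: $J^*\cW J=\Pi\cM_m\Pi+O(\delta)$, where $\cW=W_{m(\delta x)}(x)$.} The form $\langle J\alpha,\cW J\alpha'\rangle$ is a sum of integrals
\[
\int \overline{\Pi\alpha_i}\;\Pi\alpha'_j\;m(X)\,(\bar\phi_iw\phi_j)(X/\delta)\,dX
\]
and of the same integrals with $\bar m,\bar w$. The cell averages of the periodic factors give $\Pi\cM_m\Pi$. Consider a Fourier mode $e^{iq\cdot X/\delta}$ with $q\neq0$. The integrable function $\overline{\Pi\alpha_i}\,\Pi\alpha_j'\,e^{iq\cdot X/\delta}$ has no frequencies in $|\xi|\le2k_0/\delta$. We may therefore replace $m$ by $m-\zeta(\delta D)m$, where $\zeta\in C_c^\infty(\{|\xi|<k_0\})$ and $\zeta(0)=1$. This function is bounded by $C\delta\|\nabla m\|_\infty$, and the Fourier coefficients of the periodic factors are summable.

\emph{Step 3.} The operators $\sr,\sr^*,\sr_0$ are bounded from $L^2$ to $H^1$. So their products with $1-\Pi$ on the left, and the adjoints of those products, are $O(\delta)$. Steps 1 and 2 give
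\[
J\sr J^*(1+\cW\sR_0)=J(\sr+\sr\cM_m\sr_0)J^*+O(\delta)=J\sr_0J^*+O(\delta)=\sR(1+\cW\sR_0)+O(\delta).
\]
The operator $1+\cW\sR_0$ has the uniformly bounded inverse $1-\cW\sR$. Hence $\sR=J\sr J^*+O(\delta)$.

The kernel of $J$ and the orthogonal complement of its range are both infinite dimensional. So the partial isometry $J$ extends to a unitary $\cU$, and $\sR=\cU\sr\,\cU^*+O(\delta)$. For self-adjoint operators $A$ and $A'$,
\[
(A-z)^{-1}-(A'-z)^{-1}=\frac{A-i}{A-z}\bigl((A-i)^{-1}-(A'-i)^{-1}\bigr)\frac{A'-i}{A'-z}.
\]
The Helffer--Sj\"ostrand formula \eqref{eq:HS} now yields \eqref{eq:fc}.
\end{proof}

If $2k\in\Lambda^*$, then $\cP$ acts on the functions with quasi-momentum $k$. For an even periodic potential and an energy $E$ in a gap, let $\nu$ be the total number of odd Bloch modes below $E$ at the four such points $k$ modulo $\Lambda^*$. The second part of the next statement is the parity exchange found in \cite{CZ2}.

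\begin{corollary}[\textbf{Bulk gap and parities}]\label{cor:bulk}
Let $0<b'<c_\sharp$. For small $\delta$, none of the operators $H[V+\delta W_{e^{i\theta}}]$ has spectrum in $[E_D-b'\delta,E_D+b'\delta]$. For $E$ in this interval, the numbers $\nu$ at $\theta=0$ and $\theta=\pi$ satisfy $\nu_0-\nu_\pi=2$.
\end{corollary}

\begin{proof}
For constant $m$ with $|m|=1$, we have $\D_m^2=-v_F^2\Delta+c_\sharp^2$. Apply \eqref{eq:fc} with $g$ supported in $(-c_\sharp,c_\sharp)$ and equal to $1$ on $[-b',b']$. Then $\|g(A_m)\|<1$, which gives the gap.

By (H3), at the four points $k$ only the four eigenvalues issuing from $E_D$ at $k=0$ can contribute to $\nu_0-\nu_\pi$. By Lemma \ref{lem:first}, the compression of $W$ equals $c_\sharp$ on the even pair $\phi_1+\phi_3$, $\phi_2+\phi_4$. It equals $-c_\sharp$ on the odd pair $\phi_1-\phi_3$, $\phi_2-\phi_4$. Thus the odd pair lies below the gap for $\theta=0$, and the even pair lies below it for $\theta=\pi$.
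\end{proof}

\section{Multiscale expansions of vortex states}\label{sec:multi}

Let $m$ be a vortex profile of degree $n$. On functions of $x$ and $X=\delta x$, the operator $H^\delta_m-E_D$ acts as $\cL_0+\delta\cL_1+\delta^2\cL_2$, where
\[
\cL_0=-\Delta_x+V-E_D,\qquad \cL_1=-2\nabla_x\cdot\nabla_X+W_{m(X)}(x),\qquad \cL_2=-\Delta_X .
\]
The leading term of a vortex state is $\Phi\alpha(X)$. The equation at order $\delta$ leaves $|n|$ independent choices of $\alpha$, and the equation at order $\delta^2$ determines their energies.

\subsection{Order $O(\delta)$ terms}

Lemma \ref{lem:first} gives $\Phi^*\cL_1\Phi=\D_m$. The index of this operator goes back to \cite{JRo,Wei}. We need the dimension of its kernel, with no symmetry assumption on $m$. The vanishing argument below is akin to automatic transversality for Cauchy--Riemann operators \cite{HLS}.

\begin{proposition}[\textbf{Zero modes}]\label{prop:zero}
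The spectrum of $\D_m$ in $(-c_\sharp,c_\sharp)$ is discrete, and $\dim\Ker\D_m=|n|$. If $n\ge0$, every zero mode has $\alpha_2=\alpha_3=0$.
\end{proposition}

\begin{proof}
The square $\D_m^2$ is $-v_F^2\Delta+c_\sharp^2$ plus a matrix potential that tends to zero at infinity. This gives discreteness. By the Agmon estimate and elliptic regularity, zero modes and their derivatives decay exponentially. With $a=\omega m/(2i)$, the equation $\D_m\alpha=0$ splits into
\begin{equation}\label{eq:pm}
(+)\quad \db\alpha_1=a\alpha_4,\ \ \partial\alpha_4=\bar a\alpha_1;\qquad\qquad
(-)\quad \partial\alpha_2=a\alpha_3,\ \ \db\alpha_3=\bar a\alpha_2 .
\end{equation}
Let $n_\pm$ be the dimensions of the two spaces of $H^1$ solutions.

\emph{Step 1: $n_+n_-=0$.} Each system is invariant under the antilinear involution that conjugates and swaps its two unknowns. So if $n_+n_-\neq0$, there are nonzero exponentially decaying functions with
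\[
\db h=a\bar h,\qquad \db\tilde h=\bar a\,\overline{\tilde h}.
\]
Then $\db(h\tilde h)=2\operatorname{Re}(a\bar h\tilde h)$ is real. Hence the vector field $(\operatorname{Re}h\tilde h,-\operatorname{Im}h\tilde h)$ is the gradient of a real function $F$, and
\[
|\Delta F|=2|\db(h\tilde h)|\le4\|a\|_\infty|\nabla F| .
\]
Thus $F$ solves $\Delta F=\mathbf b\cdot\nabla F$ with $\mathbf b$ bounded. Since $\nabla F$ decays exponentially, $F$ has a limit at infinity. By the strong maximum principle $F$ is constant, so $h\tilde h=0$. This is impossible, because a nonzero solution of $|\db h|\le C|h|$ has isolated zeros by the similarity principle \cite{Vek}.

\emph{Step 2: $n_+-n_-=n$.} The difference is a Fredholm index. Two profiles of equal degree are joined by a path of profiles that is continuous in $L^\infty$, so one example for each degree suffices. For $n=0$, take $m=1$. For $n\ge1$, take $m=\eta(r)e^{in\varphi}$, where $\eta\ge0$, $\eta=0$ on $[0,r_0]$, and $\eta=1$ for large $r$. The system $(+)$ decouples into the sectors $\alpha_1=y_1(r)e^{il\varphi}$, $\alpha_4=iy_2(r)e^{-il'\varphi}$, with $l\in\Z$ and $l'=n-1-l$:
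\begin{equation}\label{eq:ode}
y_1'=\frac lr\,y_1+\omega\eta\,y_2,\qquad y_2'=\frac{l'}r\,y_2+\omega\eta\,y_1 .
\end{equation}
The limiting system at infinity has eigenvalues $\pm\omega$. So the solutions that are square integrable at infinity form a line, spanned by a real exponentially decaying solution. For this solution,
\[
(r^{1-n}y_1y_2)'=\omega\eta\,r^{1-n}(y_1^2+y_2^2),
\]
and integration gives $y_1(r_0)y_2(r_0)<0$. On $(0,r_0]$, the functions $y_1$ and $y_2$ are therefore nonzero multiples of $r^l$ and $r^{l'}$. We obtain a zero mode exactly when $0\le l\le n-1$. Thus $n_+=n$ in this example, and $n_-=0$ by Step 1.

For a general profile with $n\ge0$, the two steps give $n_+=n$ and $n_-=0$.
\end{proof}

\subsection{Order $O(\delta^2)$ terms}

Let $G$ be the inverse of $\cL_0$ on the periodic functions orthogonal to the range of $\Phi$, extended by zero on that range. Write $G[p]=\langle p,Gp\rangle_\Omega$, which is real. The second-order bifurcation operator is
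\[
\cN=-\Delta_X-\Phi^*\cL_1G\cL_1\Phi .
\]
On the zero modes it reduces to a single bulk constant,
\begin{equation}\label{eq:kappa}
\kappa=\omega^2-4\omega^2G[\db\phi_1]-G[w\phi_1]-G[w\phi_4+2i\omega\,\partial\phi_1].
\end{equation}

\begin{proposition}[\textbf{Second-order bifurcation}]\label{prop:second}
Let $n\ge0$. For $\alpha\in\Ker\D_m$, we have $\langle\alpha,\cN\alpha\rangle=\kappa\|m\alpha\|^2$.
\end{proposition}

\begin{proof}
Put $p=w\phi_4+2i\omega\,\partial\phi_1$. From $\nabla_x\cdot\nabla_X=2(\partial_x\db_X+\db_x\partial_X)$ and the system $(+)$ in \eqref{eq:pm}, we find
\[
\cL_1\Phi\alpha=m\alpha_4\,p+\bar m\alpha_1\,\bar p+m\alpha_1\,w\phi_1+\bar m\alpha_4\,\overline{w\phi_1}
-4(\partial\alpha_1)\,\db\phi_1-4(\db\alpha_4)\,\overline{\db\phi_1}.
\]
The six periodic factors belong to $L_{\tau,\bar\tau}$, $L_{\bar\tau,\tau}$, $L_{1,\tau}$, $L_{1,\bar\tau}$, $L_{\tau,1}$ and $L_{\bar\tau,1}$. The operator $G$ preserves these spaces and commutes with conjugation. Hence
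\[
\langle\alpha,\cN\alpha\rangle=\|\nabla\alpha\|^2-\bigl(G[p]+G[w\phi_1]\bigr)\|m\alpha\|^2-16\,G[\db\phi_1]\bigl(\|\partial\alpha_1\|^2+\|\db\alpha_4\|^2\bigr).
\]
Every $h\in H^1$ satisfies $\|\nabla h\|=2\|\partial h\|=2\|\db h\|$. So $(+)$ gives
\[
\|\nabla\alpha\|^2=4\bigl(\|\partial\alpha_1\|^2+\|\db\alpha_4\|^2\bigr)=\omega^2\|m\alpha\|^2,
\]
and the formula follows.
\end{proof}

\section{Rigorous formulation of the vortex states}\label{sec:rig}

Let $\mu_1,\dots,\mu_{|n|}$ be the eigenvalues of the form $\|m\alpha\|^2$ on $\Ker\D_m$. They are positive, since $\omega\|m\alpha\|=\|\nabla\alpha\|$. Fix $b>0$ such that $3b<c_\sharp$ and $\D_m$ has no nonzero eigenvalue in $[-3b,3b]$.

\begin{theorem}[\textbf{Existence and number of vortex states}]\label{thm:states}
Assume (H1)--(H3), and let $m$ be a vortex profile of degree $n$. For all small $\delta>0$, the spectrum of $H^\delta_m$ in $[E_D-2b\delta,E_D+2b\delta]$ consists of exactly $|n|$ eigenvalues, counted with multiplicity. They satisfy
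\[
E_j=E_D+\kappa\mu_j\delta^2+O(\delta^3).
\]
Every normalized eigenfunction equals $\delta\sum_i\alpha_i(\delta x)\phi_i(x)+O_{L^2}(\delta)$ for some $\alpha\in\Ker\D_m$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:fc} with $g$ supported in $\{0<|\lambda|<3b\}$ and equal to $1$ on $\{b/2\le|\lambda|\le2b\}$. Since $g(\D_m)=0$, the operator $A_m$ has no spectrum in the latter set. Next take $g$ supported in $(-2b,2b)$ and equal to $1$ on $[-b,b]$. Then $g(A_m)$ and $\cU g(\D_m)\cU^*$ are projections at distance less than one. Both have rank $|n|$, by Proposition \ref{prop:zero}.

Let $n\ge0$, and let $\alpha^1,\dots,\alpha^n$ be an orthonormal basis of $\Ker\D_m$ that diagonalizes $\|m\alpha\|^2$. By Proposition \ref{prop:second} and polarization, $(\kappa\mu_j-\cN)\alpha^j$ is orthogonal to $\Ker\D_m$. It therefore equals $\D_m\tilde\alpha^j$ for some $\tilde\alpha^j$, which lies in every Sobolev space. Set
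\[
\Psi_0=\Phi\alpha^j,\qquad \Psi_1=\Phi\tilde\alpha^j-G\cL_1\Psi_0,\qquad \Psi_2=-G(\cL_1\Psi_1+\cL_2\Psi_0).
\]
Then $\cL_0\Psi_0=0$, $\cL_0\Psi_1+\cL_1\Psi_0=0$ and $\cL_0\Psi_2+\cL_1\Psi_1+\cL_2\Psi_0=\kappa\mu_j\Psi_0$. Each $\Psi_i$ is a finite sum of smooth periodic functions of $x$ times functions of $X$ in every Sobolev space. So $\psi_j(x)=\delta(\Psi_0+\delta\Psi_1+\delta^2\Psi_2)(x,\delta x)$ satisfies
\[
\|(H^\delta_m-E_D-\kappa\mu_j\delta^2)\psi_j\|\le C\delta^3,\qquad \langle\psi_i,\psi_j\rangle=\delta_{ij}+O(\delta).
\]
The second estimate follows from one integration by parts in each nonzero Fourier mode of the products $\bar\phi_l\phi_{l'}$.

The first estimate gives $\|\psi_j-g(A_m)\psi_j\|\le C\delta^2$. The vectors $g(A_m)\psi_j$ thus form a basis of the spectral subspace, with Gram matrix $I+O(\delta)$. After orthonormalization, the matrix of $H^\delta_m-E_D$ in this basis is $\delta^2\diag(\kappa\mu_j)+O(\delta^3)$. This proves both assertions.
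\end{proof}

\section{Half-integer charges}\label{sec:charge}

We now fill all states below a Fermi energy and count the excess of particles. The first theorem does not involve $\delta$ or a Dirac cone, so we state it for general potentials.

\begin{definition}[\textbf{Symmetric loops and their vortices}]
A symmetric loop gapped at $E$ is a smooth map $\theta\mapsto U_\theta$ from $\T$ to the real continuous $\Lambda$-periodic functions, with the supremum norm, such that for all $\theta$
\[
U_\theta(Rx)=U_\theta(x),\qquad U_\theta(-x)=U_{-\theta}(x),\qquad E\notin\sigma(H[U_\theta]).
\]
A vortex potential of degree $n$ for this loop is $U(x)=U_{\vartheta(\varphi)}(x)+u(x)$. Here $\vartheta:\T\to\T$ is smooth of degree $n$, and $u$ is real and measurable with $|u(x)|\le C\langle x\rangle^{-3}$.
\end{definition}

The number $N$ of bands below $E$ does not depend on $\theta$, and the mean bulk density is $\bar\rho=N/|\Omega|$. The potentials $U_0$ and $U_\pi$ are even. Let $\nu_0$ and $\nu_\pi$ be their numbers of odd modes, as in Section \ref{sec:near}.

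\begin{theorem}[\textbf{Quantization of the charge}]\label{thm:parity}
Let $U$ be a vortex potential of degree $n$ for a symmetric loop gapped at $E$. Then $E\notin\sigma_{\rm ess}(H[U])$. Suppose that $E$ is not an eigenvalue. Let $P(x,y)$ be the kernel of $\mathbf 1_{(-\infty,E)}(H[U])$, and let $\rho(x)=P(x,x)$.
\begin{enumerate}
\item There is a number $Q=Q(E)$ such that, for every real radial $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin,
\[
\int\chi(x/\ell)\bigl(\rho(x)-\bar\rho\bigr)dx=Q+O(\ell^{-1}),\qquad\ell\to\infty .
\]
\item The integer $\nu_0-\nu_\pi$ is even, and
\[
Q\in\frac n4(\nu_0-\nu_\pi)+\Z .
\]
\item There are radial cutoffs $\chi_T\in C_c^\infty$, tending to $1$ locally uniformly as $T\to\infty$, such that
\[
\int\chi_T(\rho-\bar\rho)\to Q,\qquad \frac12\iint|P(x,y)|^2\bigl(\chi_T(x)-\chi_T(y)\bigr)^2dx\,dy\to0 .
\]
\end{enumerate}
\end{theorem}

The double integral is the variance of the smeared particle number in the Fermi sea. So $Q$ is a sharp value of this observable and not merely its mean. In one dimension this point was made by Kivelson and Schrieffer \cite{KS}.

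By \eqref{eq:Wsym} and Corollary \ref{cor:bulk}, $U_\theta=V+\delta W_{e^{i\theta}}$ is a symmetric loop, and the potential of $H^\delta_m$ is a vortex potential for it. In this case the integer part of $Q$ can be determined as well.

\begin{theorem}[\textbf{Charge of a Kekul\'e vortex}]\label{thm:charge}
In the setting of Theorem \ref{thm:states}, for all small $\delta>0$ and every $E\in[E_D-2b\delta,E_D+2b\delta]$ different from the $E_j$,
\[
Q(E)=\#\{j:E_j<E\}-\frac{|n|}2 .
\]
\end{theorem}

\begin{remark}
The numbers $\nu_0$ and $\nu_\pi$ do not change under deformations of the loop that keep the gap open. By Corollary \ref{cor:bulk} and Theorem \ref{thm:parity}, the relation $Q\in n/2+\Z$ therefore persists as $\delta$ increases, for as long as the common bulk gap stays open. It also survives arbitrary bounded impurities of compact support.
\end{remark}

\subsection{The density of a slowly modulated bulk}

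Far from the origin, $U$ is uniformly close to some $U_\theta$ on each disc of fixed radius. Lemma \ref{lem:patch} then excludes Weyl sequences at $E$ whose supports escape to infinity. Hence $E\notin\sigma_{\rm ess}(H[U])$.

Assume that $E$ is not an eigenvalue. Choose $\epsilon>0$ so that $[E-2\epsilon,E+2\epsilon]$ avoids the spectra of $H[U]$ and of all $H[U_\theta]$. All potentials below are bounded by $M=\sup_\theta\|U_\theta\|_\infty+\|u\|_\infty$. Fix a real $f\in C_c^\infty(\R)$ equal to $1$ on $[-M,E-\epsilon]$ and to $0$ on $[E+\epsilon,\infty)$. Let $K[U'](x,y)$ be the kernel of $f(H[U'])$, and let $\rho[U'](x)=K[U'](x,x)$. If $H[U']$ has no spectrum in $[E-\epsilon,E+\epsilon]$, then $f(H[U'])$ is its Fermi projection.

We use the following fact \cite{ASS}: \emph{if the difference of two orthogonal projections is of trace class, then its trace is an integer.}

\begin{proposition}[\textbf{Gradient expansion}]\label{prop:grad}
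There is a smooth function $\beta:\T\to\R$ with the following property. Let $\cO\subset\R^2$ be open, $\Theta\in C^\infty(\cO;\T)$ and $\Psi\in C_c^\infty(\cO)$. Suppose that $\|U^\ell\|_\infty\le M$ and that $U^\ell(x)=U_{\Theta(x/\ell)}(x)+O(\ell^{-3})$, uniformly for $x/\ell$ in compact subsets of $\cO$. Then
\begin{equation}\label{eq:grad}
\int\Psi(x/\ell)\bigl(\rho[U^\ell](x)-\bar\rho\bigr)dx=-\int\beta(\Theta)\,\nabla\Theta\cdot\nabla\Psi+O(\ell^{-1}),
\end{equation}
uniformly for $\Psi$ in bounded subsets of $C_c^\infty(\cO)$.
\end{proposition}

\begin{proof}
\emph{Step 1: pointwise expansion.} Fix $x$ with $x/\ell\in\supp\Psi$. Evaluate $\Theta$ and its derivatives at $x/\ell$, and put $\theta=\Theta(x/\ell)$ and $z=y-x$. For all $y\in\R^2$,
\[
U^\ell(y)-U_\theta(y)=\ell^{-1}u_1(y)+\ell^{-2}u_2(y)+O(\ell^{-3}\langle z\rangle^3),
\]
where
\[
u_1=(z\cdot\nabla\Theta)\,\partial_\theta U_\theta,\qquad
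u_2=\tfrac12(z\cdot\nabla^2\Theta\,z)\,\partial_\theta U_\theta+\tfrac12(z\cdot\nabla\Theta)^2\,\partial_\theta^2U_\theta .
\]
Indeed, for $|z|\le c\ell$ this is Taylor's formula, and for $|z|\ge c\ell$ every term is $O(\ell^{-3}|z|^3)$. In the norm of Lemma \ref{lem:kernel}, we have $\|U^\ell-U_\theta\|_{3,x}\le C/\ell$. That lemma and Taylor's formula for $U'\mapsto\rho[U'](x)$ give
\[
\rho[U^\ell](x)=\rho[U_\theta](x)+\ell^{-1}d\rho[u_1]+\ell^{-2}\bigl(d\rho[u_2]+\tfrac12d^2\rho[u_1,u_1]\bigr)+O(\ell^{-3}),
\]
with the derivatives taken at $U_\theta$. This has the form
\[
\varrho_0(x,\theta)+\ell^{-1}\varrho_1(x,\theta)\cdot\nabla\Theta
+\ell^{-2}\bigl(\varrho_2(x,\theta):\nabla^2\Theta+\nabla\Theta\cdot\varrho_3(x,\theta)\nabla\Theta\bigr)+O(\ell^{-3}).
\]
The coefficients depend only on the loop and on $f$. They are $\Lambda$-periodic in $x$ and smooth in $\theta$, with bounded $\theta$-derivatives. Here $\varrho_1$ is a vector, and $\varrho_2,\varrho_3$ are symmetric matrices.

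\emph{Step 2: averaging.} Let $F(x,X)$ be $\Lambda$-periodic in $x$ and compactly supported in $X$, with three bounded $X$-derivatives. Poisson summation gives
\[
\int F(x,x/\ell)\,dx=\int_\Omega\sum_{y\in\Lambda}F\Bigl(x,\frac{x+y}\ell\Bigr)dx=\frac{\ell^2}{|\Omega|}\int_\Omega\int_{\R^2}F(x,X)\,dX\,dx+O(\ell^{-1}).
\]
So we may replace each $\varrho_j$ by its cell average. The average of $\varrho_0$ is $\bar\rho$. Since $U_\theta$ is invariant under $R$, we have $\varrho_1(Rx,\theta)=R\varrho_1(x,\theta)$ and $\varrho_j(Rx,\theta)=R\varrho_j(x,\theta)R^{-1}$ for $j=2,3$. The average of $\varrho_1$ is thus a vector fixed by $R$, hence zero. The averages of $\varrho_2$ and $\varrho_3$ are symmetric matrices commuting with $R$, hence scalars $\beta(\theta)$ and $\gamma(\theta)$. The left side of \eqref{eq:grad} therefore equals
\begin{equation}\label{eq:bg}
\int\Psi\bigl(\beta(\Theta)\Delta\Theta+\gamma(\Theta)|\nabla\Theta|^2\bigr)+O(\ell^{-1}).
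\end{equation}

\emph{Step 3: $\gamma=\beta'$.} Take $\Theta=\theta_*+t\zeta$, with $\theta_*$ constant and $\zeta\in C_c^\infty(\R^2;\R)$ nonzero, and put $U^\ell(x)=U_{\Theta(x/\ell)}(x)$. By Lemma \ref{lem:patch}, $f(H[U^\ell])$ is a projection for large $\ell$. So
\[
\Tr\bigl(f(H[U^\ell])-f(H[U_{\theta_*}])\bigr)=\int\bigl(\rho[U^\ell]-\rho[U_{\theta_*}]\bigr)
\]
is an integer. Choose $\Psi=1$ near $\supp\zeta$. By \eqref{eq:local}, the part of this integral weighted by $1-\Psi(x/\ell)$ tends to zero. Apply \eqref{eq:bg} to both potentials and integrate by parts. The integer then converges to
\[
t^2\int(\gamma-\beta')(\theta_*+t\zeta)\,|\nabla\zeta|^2 .
\]
This expression is an integer, is continuous in $t$, and vanishes at $t=0$. So it vanishes for all $t$. Dividing by $t^2$ and letting $t\to0$ gives $\gamma(\theta_*)=\beta'(\theta_*)$. One integration by parts turns \eqref{eq:bg} into \eqref{eq:grad}.
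\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}, parts 1 and 3]
Write $q(\ell)=\int\chi(x/\ell)(\rho-\bar\rho)\,dx$. Apply Proposition \ref{prop:grad} with $\cO=\R^2\setminus\{0\}$, $U^\ell=U$, $\Theta=\vartheta(\varphi)$ and $\Psi=\chi(\cdot/t)-\chi$ for $1\le t\le2$. The vector $\nabla\Psi$ is radial and $\nabla\Theta$ is angular. Hence $q(t\ell)-q(\ell)=O(\ell^{-1})$, uniformly in $t$. Summing over dyadic scales gives $q(\ell)=Q+O(\ell^{-1})$. Taking for $\Psi$ the difference of two cutoffs shows that $Q$ does not depend on $\chi$.

Next put $\chi_T(x)=T^{-1}\int_T^{2T}\chi(e^{-s}x)\,ds$. Then $\int\chi_T(\rho-\bar\rho)=T^{-1}\int_T^{2T}q(e^s)\,ds\to Q$. The gradient of $\chi_T$ is bounded by $C/(T|x|)$ and supported in $ce^T\le|x|\le Ce^{2T}$. So $\|\nabla\chi_T\|_2^2\le C/T$. We have $|P(x,y)|\le C\langle x-y\rangle^{-3}$ by Lemma \ref{lem:kernel}, and $\|\chi_T(\cdot+z)-\chi_T\|_2\le|z|\,\|\nabla\chi_T\|_2$. The double integral in part 3 is therefore $O(1/T)$.
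\end{proof}

\subsection{A vortex and its inverted image}

Fix $e\in\Lambda$ with $|e|\ge6$. There is a smooth function $\Theta:\R^2\setminus\{\pm e\}\to\T$ such that
\begin{gather*}
\Theta(-X)=-\Theta(X),\qquad\Theta(0)=n\pi,\qquad\Theta=0\ \text{ for large }|X|,\\
\Theta(X)=\vartheta(\arg(X-e))\ \text{ for }0<|X-e|\le4 .
\end{gather*}
To construct it, start from $n\arg(X-e)-n\arg(X+e)$, which has the first two properties. For $0<|X-e|<5$ this function differs from $\vartheta(\arg(X-e))$ by a smooth real function. Near infinity it has an odd real lift. Remove these two discrepancies with cutoffs, and make the corresponding odd correction near $-e$.

Let $\chi$ be radial, with $0\le\chi\le1$, equal to $1$ on $|X|\le1/2$ and supported in $|X|\le1$. For $\ell\in\N$, define
\begin{equation}\label{eq:pair}
U^\ell(x)=U_{\Theta(x/\ell)}(x)+u^\ell(x)+u^\ell(-x),\qquad u^\ell(x)=\chi\Bigl(\frac{x-\ell e}{4\ell}\Bigr)u(x-\ell e).
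\end{equation}
This potential is even. It equals $U(x-\ell e)$ for $|x-\ell e|\le2\ell$, and it equals $U_0$ outside a compact set.

\begin{lemma}[\textbf{Doubling}]\label{lem:pair}
For large $\ell$, the operator $H[U^\ell]$ has no spectrum in $[E-\epsilon,E+\epsilon]$. Its Fermi projection $P^\ell$ and the Fermi projection $P_0$ of $H[U_0]$ satisfy
\[
\Tr(P^\ell-P_0)=2Q .
\]
\end{lemma}

\begin{proof}
On a disc of fixed radius, either $U^\ell$ coincides with $U(\pm x-\ell e)$ or it is within $O(1/\ell)$ of some $U_\theta$. Lemma \ref{lem:patch} gives the first claim. Hence $\Tr(P^\ell-P_0)=\int(\rho[U^\ell]-\rho[U_0])$ is an integer, and it suffices to show that it tends to $2Q$.

Let $\chi_\pm=\chi(\cdot\mp e)$. Let $\chi_\infty\in C_c^\infty$ equal $1$ near a closed disc which contains the sets $|X\mp e|\le4$ and outside which $\Theta=0$. Put $\Psi=\chi_\infty-\chi_+-\chi_-$. With all cutoffs evaluated at $x/\ell$,
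\begin{multline*}
\Tr(P^\ell-P_0)=\sum_\pm\int\chi_\pm(\rho[U^\ell]-\bar\rho)+\int\Psi(\rho[U^\ell]-\bar\rho)\\
-\int\chi_\infty(\rho[U_0]-\bar\rho)+\int(1-\chi_\infty)(\rho[U^\ell]-\rho[U_0]).
\end{multline*}
By \eqref{eq:local} and evenness, each of the first two integrals equals $q(\ell)+o(1)$, and the last integral tends to zero. The two remaining integrals tend to zero by Proposition \ref{prop:grad}. For the integral with $\Psi$, this holds because $\nabla\Psi\cdot\nabla\Theta$ vanishes identically: the two gradients are orthogonal near $\pm e$, and $\nabla\Theta=0$ on the rest of $\supp\nabla\Psi$.
\end{proof}

\subsection{Parities}

\begin{proof}[Proof of Theorem \ref{thm:parity}, part 2]
Both $P^\ell$ and $P_0$ commute with $\cP$. The traces of $P^\ell-P_0$ on the even and on the odd functions are integers. Their sum is $2Q$, and their difference is
\[
d_\ell=\Tr\cP(P^\ell-P_0)=\int K[U^\ell](-x,x)\,dx-\int K[U_0](-x,x)\,dx .
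\]
So $d_\ell$ is an integer and $d_\ell\equiv2Q\pmod2$.

By Lemma \ref{lem:kernel}, $|K[U^\ell](-x,x)|\le C\langle x\rangle^{-3}$. Since $\Theta(0)=n\pi$, we have $|U^\ell(y)-U_{n\pi}(y)|\le C\langle y\rangle/\ell$. By \eqref{eq:local}, $K[U^\ell](-x,x)\to K[U_{n\pi}](-x,x)$ for each $x$. The integrals converge by dominated convergence.

Now let $\theta\in\{0,\pi\}$ and $K=K[U_\theta]$. The Fermi projection at quasi-momentum $k$ has the kernel $\sum_{y'\in\Lambda}e^{ik\cdot y'}K(x,y+y')$ on $\Omega$. For $2k\in\Lambda^*$, its product with $\cP$ has the trace
\[
\sum_{y'\in\Lambda}e^{ik\cdot y'}\int_\Omega K(-x,x+y')\,dx .
\]
Summing over the four points $k$ retains only the terms with $y'\in2\Lambda$, each four times. Since $K(-x,x+2y'')=K(-x-y'',x+y'')$ for $y''\in\Lambda$, we obtain
\[
4N-2\nu_\theta=4\int_{\R^2}K[U_\theta](-x,x)\,dx .
\]
Therefore $d_\ell=\frac12(\nu_0-\nu_{n\pi})$ for large $\ell$. Applying this to a vortex of degree one, with $E$ shifted slightly if necessary, shows that $\nu_0-\nu_\pi$ is even. Then $2Q\equiv\frac n2(\nu_0-\nu_\pi)\pmod2$, for both even and odd $n$.
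\end{proof}

\subsection{The charge of the Kekul\'e vortex}

The operator $H^\delta_m$ inherits an approximate chiral symmetry from $\D_m$. Since $2Q$ is a winding number, an approximate symmetry is enough to determine it.

\begin{proof}[Proof of Theorem \ref{thm:charge}]
Put $E_\pm=E_D\pm b\delta$. When $E$ crosses an eigenvalue, $\rho$ increases by the squared moduli of the normalized eigenfunctions, and so $Q$ increases by the multiplicity. In particular $Q(E_+)-Q(E_-)=|n|$. It remains to prove that $Q(E_+)=-Q(E_-)$.

By \eqref{eq:Wsym}, the potential \eqref{eq:pair} is the potential of $H^\delta_{m_\ell}$ for a smooth function $m_\ell$. Near $X=\delta\ell e$ this function is a translate of $m$, near $-\delta\ell e$ it is a translate of $\tilde m$, and outside a compact set it equals $1$. In between it varies on the scale $\delta\ell$, apart from the rapidly decaying tails of $m-e^{i\vartheta}$. Consequently the functions
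\[
m^t=1+t(m_\ell-1),\qquad0\le t\le1,
\]
obey a bound $\|m^t\|_\infty+\|\nabla m^t\|_\infty\le M'$ that is independent of $t$, $\delta$ and $\ell\ge1/\delta$. Write $A^t=A_{m^t}$.

Let $h_+$ be smooth and nonincreasing, equal to $1$ on $(-\infty,3b/4]$ and to $0$ on $[5b/4,\infty)$. Put $h_-(\lambda)=1-h_+(-\lambda)$ and $g_\pm=e^{2\pi ih_\pm}-1$. Then $g_\pm\in C_c^\infty(\R)$ and $g_+(-\lambda)=\overline{g_-(\lambda)}$. Since $S$ anticommutes with $\D_{m^t}$, Proposition \ref{prop:res} gives
\begin{equation}\label{eq:chiral}
\|g_+(A^t)-\Sigma\,g_-(A^t)^*\,\Sigma\|\le C\delta,\qquad\Sigma=\cU S\cU^*,
\end{equation}
with $C$ independent of $t$, $\delta$ and $\ell$. Fix $\delta$ with $C\delta<1$. Then fix $\ell\ge1/\delta$ so large that Lemma \ref{lem:pair} holds at both energies $E_\pm$, with $\epsilon=b\delta/4$.

Each $A^t$ is a compactly supported perturbation of $A^0$, which has no spectrum in $[-2b,2b]$ by Corollary \ref{cor:bulk}. So $g_\pm(A^t)$ has finite rank. It is continuous in $t$ in trace norm by Lemma \ref{lem:kernel}, and it vanishes at $t=0$ and $t=1$. The function
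\[
s_\pm(t)=\Tr\bigl(h_\pm(A^t)-h_\pm(A^0)\bigr)
\]
is continuous, with $s_\pm(0)=0$ and $s_\pm(1)=2Q(E_\pm)$. The operator $h_\pm(A^0)$ is a projection. The operator $h_\pm(A^t)$ is a projection plus a finite rank part, whose eigenvalues are the values $h_\pm(\lambda_j)\in(0,1)$ at eigenvalues $\lambda_j$ of $A^t$. Thus $s_\pm(t)\in\sum_jh_\pm(\lambda_j)+\Z$, and
\[
\det\bigl(1+g_\pm(A^t)\bigr)=e^{2\pi is_\pm(t)} .
\]
The determinants of the two loops of unitaries
\[
1+g_+(A^t)\qquad\text{and}\qquad\Sigma\bigl(1+g_-(A^t)\bigr)^*\Sigma
\]
therefore have winding numbers $2Q(E_+)$ and $-2Q(E_-)$. By \eqref{eq:chiral}, the straight line homotopy between these loops consists of invertible operators. They differ from the identity by trace class operators that vary continuously in trace norm. Hence their determinants are continuous and never vanish, and the two winding numbers are equal.
\end{proof}

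\section{A typical example}\label{sec:ex}

\emph{The bulk.} Let $V$ be a honeycomb array of deep smooth wells, as in \cite{FLW2}. In the strong binding regime studied there, the two lowest bands for the lattice $\Lambda'$ are separated from the others. They reach $E_D$ only at the vertices of the Brillouin zone, where they form Dirac points with nonzero velocity. The vertices fold onto $k=0$ for the lattice $\Lambda$. This gives (H1), (H3) and $v_F\neq0$. The choice $w=\phi_1\overline{\phi_3}$ gives $c_\sharp=\|\phi_1\phi_3\|_\Omega^2>0$, by unique continuation.

The constant $\kappa$ in \eqref{eq:kappa} is a real quadratic form in $w$. Take $w\ne0$ in the subspace of finite codimension where $w\phi_1$ and $w\phi_4$ are orthogonal to all periodic eigenfunctions with energy at most $E_D$. Then $c_\sharp=0$ and $\kappa=-G[w\phi_1]-G[w\phi_4]<0$. So neither $c_\sharp$ nor $\kappa$ vanishes identically, and $c_\sharp\kappa\neq0$ for an open dense set of $w$.

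\emph{The vortex.} Take $m=\eta_0(r-r_0)e^{in\varphi}$ with $n\ge1$, where $\eta_0\ge0$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. The $n$ zero modes given by \eqref{eq:ode} diagonalize $\|m\alpha\|^2$. For $r\ge r_0$, that system is an $O(1/r_0)$ perturbation of a system with an exponential dichotomy. As $r_0\to\infty$, its decaying solution, suitably normalized, converges with a uniform exponential bound:
\[
y_1(r_0+t)\to Y(t),\qquad y_2(r_0+t)\to-Y(t),\qquad Y(t)=\exp\Bigl(-\omega\int_0^t\eta_0\Bigr).
\]
With $C_0=\int_0^\infty\eta_0^2Y^2$, it follows that $\|m\alpha\|^2\sim4\pi r_0C_0$ and $\|\alpha\|^2\sim\pi r_0^2\bigl(\frac1{l+1}+\frac1{n-l}\bigr)$. Hence
\[
\mu_l\sim\frac{4C_0}{r_0}\,\frac{(l+1)(n-l)}{n+1},\qquad l=0,\dots,n-1 .
\]
For large $r_0$ and $\kappa\ne0$, the mid-gap level thus splits at order $\delta^2$ into at least $\lceil n/2\rceil$ distinct energies. The charge below them remains exactly $-n/2$.

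\appendix
\section{Two local estimates}

For $f\in C_c^\infty(\R)$ and self-adjoint $H$, the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} reads
\begin{equation}\label{eq:HS}
f(H)=\frac1\pi\int_\C\db\tilde f(z)\,(H-z)^{-1}\,d^2z ,
\end{equation}
where $\tilde f\in C_c^\infty(\C)$ extends $f$ and $\db\tilde f=O(|\operatorname{Im}z|^s)$ for every $s$. Put $\|u\|_{s,x}=\sup_y\langle y-x\rangle^{-s}|u(y)|$.

\begin{lemma}[\textbf{Kernel estimates}]\label{lem:kernel}
Let $f\in C_c^\infty(\R)$, and let $K[U]$ be the kernel of $f(H[U])$. The following statements hold uniformly for real potentials bounded by $M$, for all $s\in\N$.
\begin{enumerate}
\item $K[U]$ is continuous, and $|K[U](x,y)|\le C_s\langle x-y\rangle^{-s}$.
\item The map $U\mapsto K[U](x,y)$ is smooth on $L^\infty$. Its derivatives extend to multilinear forms on polynomially bounded functions, which depend smoothly on $U$ and satisfy
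\[
|d^pK[u_1,\dots,u_p](x,y)|\le C_{p,s}\prod_j\|u_j\|_{s,x}.
\]
In particular,
\begin{equation}\label{eq:local}
|K[U](x,y)-K[U'](x,y)|\le C_s\|U-U'\|_{s,x}.
\end{equation}
\item The trace norm of $f(H[U])-f(H[U'])$ is at most $C\|U-U'\|_{L^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sR=(H[U]-z)^{-1}$ with $z\in\supp\tilde f$, and let $\mathsf w(y)=\langle y-x\rangle$. For $s\ge1$, the commutator $[\Delta,\mathsf w^s]$ is a first-order operator with coefficients $O(\mathsf w^{s-1})$. Induction on $s$ gives
\[
\|\mathsf w^{\pm s}\sR\,\mathsf w^{\mp s}\|_{L^2\to H^2}\le C_s|\operatorname{Im}z|^{-s-1}.
\]
In two dimensions, $H^2$ embeds into the bounded H\"older continuous functions. By duality, the point mass $\delta_x$ satisfies $\|\mathsf w^s\sR\delta_x\|_2\le C_s|\operatorname{Im}z|^{-s-1}$.

By \eqref{eq:HS}, $f(H[U])\delta_x$ is then a rapidly decreasing $L^2$ function around $x$, and it is continuous in $x$. Choose a real $f_1\in C_c^\infty$ with $f_1f=f$. Then $K[U](x,y)=\langle f_1(H[U])\delta_x,f(H[U])\delta_y\rangle$, which gives part 1.

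By the resolvent identity, the $p$-th derivative is obtained by inserting in \eqref{eq:HS} the expression
\[
(-1)^p\langle\sR^*\delta_x,\,u_1\sR u_2\cdots\sR u_p\,\sR\delta_y\rangle
\]
and summing over the orderings of the $u_j$. Move the factors to the left one at a time. Each $u_j$ costs $s$ powers of $\mathsf w$, each resolvent preserves the weight, and $\sR^*\delta_x$ absorbs the total. The result is at most $\prod_j\|u_j\|_{s,x}$ times a power of $|\operatorname{Im}z|^{-1}$. Taylor remainders have the same form. This proves part 2, and \eqref{eq:local} follows by integrating along the segment from $U'$ to $U$.

Finally, the Hilbert--Schmidt norm of $|u|^{1/2}\sR$ satisfies
\[
\||u|^{1/2}\sR\|_{\rm HS}^2=\int|u(x)|\,\|\sR^*\delta_x\|^2dx\le C\|u\|_{L^1}|\operatorname{Im}z|^{-2}.
\]
The resolvent identity with $u=U-U'$ and \eqref{eq:HS} give part 3.
\end{proof}

\begin{lemma}[\textbf{Patching}]\label{lem:patch}
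Given $M$, $E$ and $\epsilon>0$, there is $r>0$ with the following property. Let $\|U\|_\infty\le M$, $|E'-E|\le\epsilon$ and $\psi\in H^2$. Suppose that on each disc of radius $r$ meeting $\supp\psi$, we have $|U-U'|\le\epsilon/4$ for some bounded real $U'$ with $\dist(E',\sigma(H[U']))\ge\epsilon$. Then $\|(H[U]-E')\psi\|\ge\frac\epsilon2\|\psi\|$.
\end{lemma}

\begin{proof}
Let $\zeta$ be real, smooth and supported in the unit disc, with $\int\zeta^2=1$. Put $\zeta_y(x)=r^{-1}\zeta((x-y)/r)$, so that $\int\zeta_y(x)^2dy=1$. The hypothesis gives $\|(H[U]-E')\zeta_y\psi\|\ge\frac{3\epsilon}4\|\zeta_y\psi\|$ for every $y$. Take the $L^2$ norm in $y$ and commute $\zeta_y$ with $\Delta$. For $r\ge1$, this yields
\[
\tfrac{3\epsilon}4\|\psi\|\le\|(H[U]-E')\psi\|+Cr^{-1}\|\psi\|_{H^1}.
\]
Since $\|\psi\|_{H^1}\le C(\|(H[U]-E')\psi\|+\|\psi\|)$, the claim follows for large $r$.
\end{proof}

\end{document}
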